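\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\tr{{\rm tr\,}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\supp{{\rm supp\,}}
\def\dist{{\rm dist}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}\Large\bf
Universal behavior for averages of characteristic polynomials\\ with an arbitrary continuous potential
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vanlessen proved that the three kernels governing averages of products and ratios of characteristic polynomials in the ensemble $|\det(M-x_0)|^{2\alpha}e^{-n\tr V(M)}dM$ have Bessel limits at $x_0$, if $V$ is real analytic and the equilibrium density is positive at $x_0$. We prove that for every continuous confining $V$ these limits hold at almost every point of positive density. In particular, sine kernel universality holds almost everywhere in the bulk with no smoothness assumption. At a prescribed point of positive density, a Dini condition on $V$ at that one point is sufficient. The proof compares the equilibrium measure with the solutions of two modified equilibrium problems, and uses these to find the scaling limit of the space of weighted polynomials.
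\end{abstract}

\section{Introduction}

Averages of characteristic polynomials of random matrices serve as models for moments of $L$-functions and for partition functions in quantum chromodynamics. We study them for the unitary ensemble
\begin{equation}\label{ensemble}
\frac1{Z_n}|\det(M-x_0)|^{2\alpha}\det g(M)\,e^{-n\tr V(M)}dM,\qquad \alpha>-1/2,
\end{equation}
of $n\times n$ Hermitian matrices, near the point $x_0\in\R$. The standard case is $g=1$, and for $x_0=0$ this regime is known as the origin of the spectrum. The corresponding weight is
\[
w_n(x)=|x-x_0|^{2\alpha}g(x)e^{-nV(x)}.
\]
Let $\pi_{j,n}$ be its monic orthogonal polynomials, let $\gamma_{j,n}>0$ be the leading coefficients of the orthonormal ones, and put
\[
h_{j,n}(z)=\frac1{2\pi i}\int\frac{\pi_{j,n}(x)}{x-z}w_n(x)dx,\qquad z\in\C\setminus\R.
\]

Strahov and Fyodorov \cite{SF}, see also \cite{BDS}, expressed the averages of products and ratios of characteristic polynomials through determinants of three kernels. These are listed in Table \ref{kernels}, together with their Bessel counterparts. There we write
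\[
[\mathbf a,\mathbf b](\zeta,\eta)=\frac{a_1(\zeta)b_2(\eta)-a_2(\zeta)b_1(\eta)}{\zeta-\eta}
\]
for pairs of functions, $\mathbf p=(\pi_{n+m,n},\pi_{n+m-1,n})$ and $\mathbf h=(h_{n+m,n},h_{n+m-1,n})$ with $m\in\mathbb Z$ fixed, and
\begin{align*}
\mathbf j(\zeta)&=\sqrt{\pi/2}\;\zeta^{\frac12-\alpha}\bigl(J_{\alpha+\frac12}(\pi\zeta),J_{\alpha-\frac12}(\pi\zeta)\bigr),\\
\mathbf k(\zeta)&=\sqrt{\pi/8}\;\zeta^{\frac12+\alpha}\times
\begin{cases}
\bigl(H^{(1)}_{\alpha+\frac12}(\pi\zeta),H^{(1)}_{\alpha-\frac12}(\pi\zeta)\bigr),&\Im\zeta>0,\\[1ex]
-\bigl(H^{(2)}_{\alpha+\frac12}(\pi\zeta),H^{(2)}_{\alpha-\frac12}(\pi\zeta)\bigr),&\Im\zeta<0,
\end{cases}
\end{align*}
with principal branches of the powers and of the Bessel and Hankel functions.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Finite kernels & Limiting kernels\\ \hline
$W_{I,n+m}=[\mathbf p,\mathbf p]$ & $\mathbb J_{\alpha,I}=[\mathbf j,\mathbf j]$\\
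$W_{II,n+m}=[\mathbf h,\mathbf p]$ & $\mathbb J_{\alpha,II}=[\mathbf k,\mathbf j]$\\
$W_{III,n+m}=[\mathbf h,\mathbf h]$ & $\mathbb J_{\alpha,III}=[\mathbf k,\mathbf k]$\\ \hline
\end{tabular}
\caption{The three kernels and their limits. The kernel $\mathbb J_{0,I}$ is the sine kernel.}\label{kernels}
\end{table}

For $g=1$ and real analytic $V$, Vanlessen \cite{V} proved by Riemann--Hilbert analysis that the rescaled finite kernels converge to the Bessel kernels. This extended the case $\alpha=0$ of \cite{SF} and the result of \cite{KV} on eigenvalue correlations; see also \cite{AF}.

For the first kernel and $\alpha=0$, analyticity has been relaxed several times. Pastur and Shcherbina \cite{PS} assume three derivatives near $x_0$, and McLaughlin and Miller \cite{MM} assume that $V''$ is Lipschitz. Closest to our work is the theorem of Levin and Lubinsky \cite{LL1}, based on \cite{T2}, which requires $V'$ to be continuous and the equilibrium density to be continuous and positive in a neighborhood of $x_0$. For a class of weights $g_ne^{-nV}$ they also obtained convergence in measure with respect to $x_0$ \cite{LL2}.

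More is known when the measure does not vary with $n$. Danka \cite{D} treated power singularities, and Breuer and Strahov \cite{BS} deduced the limit of the second kernel from a sine kernel limit of the first. Eichinger, Luki\'c and Simanek \cite{ELS} and Eichinger, Luki\'c and Woracek \cite{ELW} found purely local criteria for the first kernel, on a scale defined by the Christoffel function. These theorems do not apply to the weights $e^{-nV}$.

\medskip

Our goal is to remove the smoothness of $V$ altogether, for all three kernels and all $\alpha$. We assume only that
\begin{align}
&V:\R\to\R\text{ is continuous, and }V(x)/\log|x|\to+\infty\text{ as }|x|\to\infty,\label{A1}\\
&g\ge0\text{ is bounded, measurable, positive a.e.\ on a closed interval $\Sigma$, and zero off $\Sigma$.}\label{A2}
\end{align}
The interval $\Sigma$ is nondegenerate and may be all of $\R$. Let $\mu$ be the equilibrium measure of $\Sigma$ in the external field $V$, and put
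\[
\psi(x)=\limsup_{r\downarrow0}\frac{\mu([x-r,x+r])}{2r}.
\]
Almost everywhere, $\psi$ is the density of the absolutely continuous part of $\mu$. Any compactly supported probability measure with continuous logarithmic potential can occur as $\mu$. So $\mu$ may have a singular part, its support may be a Cantor set, and $\psi$ may be unbounded near every point of the support.

We let $V'(x_0)$ denote the approximate derivative. This means that $(V(x_0+r\xi)-V(x_0))/r\to V'(x_0)\xi$ in measure on bounded sets of $\xi$, as $r\downarrow0$. If it exists, and if $0<\psi(x_0)<\infty$ and $g(x_0)>0$, we set
\[
s_n=n\psi(x_0),\qquad \kappa_n=s_n^{-2\alpha}g(x_0)e^{-nV(x_0)},\qquad \beta=\frac{V'(x_0)}{2\psi(x_0)},
\]
and for $\bullet=I,II,III$,
\[
\widehat W_{\bullet}(\zeta,\eta)=\frac{\gamma_{n+m-1,n}^2}{s_n}\,W_{\bullet,n+m}\Bigl(x_0+\frac\zeta{s_n},x_0+\frac\eta{s_n}\Bigr).
\]
We say that {\em universality holds at} $x_0$ if these quantities are defined and if, for every $\alpha>-1/2$ and $m\in\mathbb Z$, the following limits hold locally uniformly as $n\to\infty$:
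\begin{align}
\kappa_n\widehat W_I(\zeta,\eta)&\to e^{\beta(\zeta+\eta)}\mathbb J_{\alpha,I}(\zeta,\eta),&&\zeta,\eta\in\C,\label{L1}\\
(\zeta-\eta)\widehat W_{II}(\zeta,\eta)&\to(\zeta-\eta)e^{-\beta(\zeta-\eta)}\mathbb J_{\alpha,II}(\zeta,\eta),&&\zeta\in\C\setminus\R,\ \eta\in\C,\label{L2}\\
\kappa_n^{-1}\widehat W_{III}(\zeta,\eta)&\to e^{-\beta(\zeta+\eta)}\mathbb J_{\alpha,III}(\zeta,\eta),&&\zeta,\eta\in\C\setminus\R.\label{L3}
\end{align}
In these terms, \cite[Theorems 1.1--1.3]{V} state that universality holds at $0$, with errors $O(1/n)$, if $g=1$, $V$ is real analytic and satisfies (\ref{A1}), and $\psi(0)>0$. We prove three theorems.

\begin{theorem}\label{thm:ae}
Assume {\rm(\ref{A1})} and {\rm(\ref{A2})}. Then universality holds at Lebesgue almost every $x_0$ with $\psi(x_0)>0$.
\end{theorem}

\begin{theorem}\label{thm:point}
Assume {\rm(\ref{A1})} and {\rm(\ref{A2})}. Let $\psi(x_0)>0$, let $g$ be continuous and positive at $x_0$, and let $V$ be differentiable at $x_0$. Then universality holds at $x_0$ in each of the following cases.
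\begin{enumerate}
\item[\rm(a)] Near $x_0$ the measure $\mu$ has a density, and this density is continuous at the point $x_0$.
\item[\rm(b)] $\displaystyle\int_0^1\max_{|t|\le r}\bigl|V(x_0+t)-V(x_0)-V'(x_0)t\bigr|\,\frac{dr}{r^2}<\infty$.
\end{enumerate}
\end{theorem}

Condition (b) holds if the remainder is $O(|t|^{1+\delta})$ for some $\delta>0$. It therefore covers all potentials of \cite{V}, and also potentials that are differentiable at no point other than $x_0$. Unlike \cite{V} we give no rate of convergence. In this generality there is none.

\begin{theorem}\label{thm:rate}
Let $g=1$ and $x_0=0$, and fix $\alpha$ and $m$. For every positive sequence $\eps_n\to0$ there is a $V\in C^1(\R)$ satisfying the hypotheses of Theorem {\rm\ref{thm:point}(b)} such that, on some compact set, the error in {\rm(\ref{L1})} is not $O(\eps_n)$.
\end{theorem}

\begin{remark}\label{rem:corr}
At the points obtained in Theorems \ref{thm:ae} and \ref{thm:point}, we also show that the $k$-point correlation function of the eigenvalues of $s_n(M-x_0)$ converges in $L^1_{\rm loc}(\R^k)$ to
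$\det(\mathbb J_{\alpha,I}(\xi_i,\xi_j))\prod_i|\xi_i|^{2\alpha}$. Thus every unitary ensemble with a continuous confining potential has sine kernel statistics at almost every point of positive density.
\end{remark}

\begin{remark}
No integrability of $\log g$ is assumed. Take $\Sigma=[-1,1]$, $V=0$ on $\Sigma$ and $\alpha=0$. Then (\ref{L1}) says that $n$ times the $n$-th Christoffel function of $g$ tends to $\pi\sqrt{1-x^2}\,g(x)$ almost everywhere. In \cite{MNT,F} this is proved under a global or local Szeg\H{o} condition.
\end{remark}

The proofs do not use asymptotics of orthogonal polynomials. We show that the rescaled spaces of weighted polynomials converge, in the sense of Mosco \cite{Mo}, to a space of entire functions depending only on $\alpha$. This gives limits independent of $V$ and $g$, and we read off their formulas from the Gaussian case of \cite{V}. The use of normal families and functions of exponential type goes back to Lubinsky \cite{L} and to \cite{LL1}. Discretization of potentials is a standard tool in weighted approximation \cite{T1}, and the constrained equilibrium problem comes from the theory of discrete orthogonal polynomials \cite{R,DS}. Our main step is to discretize two auxiliary measures, called barriers, in place of $\mu$. One has bounded density and supplies separated interpolation nodes. The other has extra mass where $\mu$ is irregular, and supplies zeros that cancel the peaks of $e^{-nV}$.

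\medskip

Section \ref{sec:eq} constructs the barriers. Section \ref{sec:poly} uses them to describe weighted polynomials near $x_0$, and Section \ref{sec:proof} deduces the theorems.

\section{The corresponding equilibrium problems}\label{sec:eq}

Put $Q=V/2$. Measures are positive, finite and compactly supported in $\R$, and $\|\lambda\|$ is the mass of $\lambda$. We write $z=x+iy$ and $U_\lambda(z)=\int\log|z-s|\,d\lambda(s)$. For $y\neq0$,
\begin{equation}\label{vertical}
U_\lambda(x+iy)-U_\lambda(x)=\int\ell\Bigl(\frac{x-s}y\Bigr)d\lambda(s),\qquad \ell(t)=\tfrac12\log(1+t^{-2}),\qquad\int_\R\ell=\pi.
\end{equation}
In particular $U_\lambda$ increases with $|y|$. We use three facts from \cite{ST}.

\begin{enumerate}
\item[(P1)] (Sections I.1, I.4 and I.5.) Let $Q$ be any field satisfying (\ref{A1}). Among measures on $\Sigma$ of a given mass, $I(\lambda)=\int(2Q-U_\lambda)d\lambda$ has a unique minimizer. Its potential is continuous on $\C$, and for some constant $c$ we have $U_\lambda-c\le Q$ on $\Sigma$, with equality on $\supp\lambda$.
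\item[(P2)] (Domination, Theorem II.3.2.) If $\|\sigma\|\le\|\lambda\|$, $\lambda$ has finite energy, and $U_\sigma\le U_\lambda+c$ on $\supp\lambda$, then this inequality holds on $\C$.
\item[(P3)] (de La Vall\'ee Poussin, Theorem IV.4.5.) If finite potentials satisfy $U_\sigma\le U_\lambda+c$ on $\C$, then $\sigma\le\lambda$ on the set where equality holds.
\end{enumerate}
The minimizer of mass one is $\mu$. We write $S=\supp\mu$ and $u=U_\mu-c$, so that $u\le Q$ on $\Sigma$ and $u=Q$ on $S$. We also need a simple approximation.
\begin{enumerate}
\item[(P4)] Let $\sigma$ be a measure on $\Sigma$ with continuous potential. There are measures $\sigma_j\le C_jg\,dx$, supported within distance $o(1)$ of $\supp\sigma$, such that $\sigma_j\to\sigma$ weakly and $U_{\sigma_j}\to U_\sigma$ locally uniformly on $\C$.
\end{enumerate}
To see this, contract $\sigma$ slightly towards an interior point of $\Sigma$ and mollify. By continuity this changes the potential little. The new density is bounded, so restricting it to $\{g\ge\delta\}$ with small $\delta$ also changes the mass and the potential little.

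A measure $\lambda$ with continuous potential has {\em tangent} $(b,\rho)$ at $x_0$ if
\begin{equation}\label{tangent}
\frac{U_\lambda(x_0+r\zeta)-U_\lambda(x_0)}r\to b\,\Re\zeta+\pi\rho|\Im\zeta|\qquad\text{as }r\downarrow0,
\end{equation}
locally uniformly on $\C\setminus\R$. The functions on the left are then subharmonic and locally uniformly bounded above, so they converge in $L^1_{\rm loc}(\C)$. Taking Laplacians gives
\begin{equation}\label{derivative}
\lambda([x_0,x_0+r])/r\to\rho,\qquad\lambda([x_0-r,x_0])/r\to\rho.
\end{equation}
The Cauchy transform of $\lambda$ has finite nontangential limits a.e. Hence a tangent exists a.e., and $\rho$ is the density of the absolutely continuous part of $\lambda$. Directly from (\ref{tangent}) we get a comparison rule.
\begin{enumerate}
\item[(P5)] If $U_\sigma\le U_\lambda+c$ on $\C$ with equality at $x_0$, and both measures have tangents at $x_0$, then $b_\sigma=b_\lambda$ and $\rho_\sigma\le\rho_\lambda$.
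\end{enumerate}

\begin{definition}\label{def:adm}
An interior point $x_0$ of $\Sigma$ with $0<\psi(x_0)<\infty$ and $g(x_0)>0$ is {\em admissible} if the following holds. The approximate derivative $b=Q'(x_0)$ exists, and $g(x_0+r\xi)\to g(x_0)$ locally in measure as $r\downarrow0$. For each $\eps\in(0,\frac12)$ there are measures $\lambda^\pm$ with continuous potentials and tangents $(b,\rho^\pm)$ at $x_0$, where $|\rho^\pm-\psi(x_0)|<\eps$, such that the functions $u^\pm=U_{\lambda^\pm}-U_{\lambda^\pm}(x_0)+Q(x_0)$ satisfy:
\begin{enumerate}
\item[$(+)$] $\|\lambda^+\|>1$, $\lambda^+\le Cg\,dx$, and $u^+\ge Q$ on $\supp\lambda^+$;
\item[$(-)$] $\|\lambda^-\|<1$, $u^-\le Q$ on $\Sigma$, and for $|x-x_0|\le\delta$ and $0<y\le1$,
\begin{equation}\label{peaks}
u^-(x+iy)-Q(x)\le Cy+\eps\bigl(u^-(x+iy)-u^-(x)\bigr).
\end{equation}
\end{enumerate}
Here $C$ and $\delta>0$ may depend on $\eps$. We call $\lambda^+$ an {\em upper barrier} and $\lambda^-$ a {\em lower barrier}.
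\end{definition}

\begin{theorem}\label{thm:adm-ae}
Almost every point of $\{\psi>0\}$ is admissible.
\end{theorem}

\begin{proof}
Up to a null set, $\{\psi>0\}$ is a countable union of compact sets $Z\subset S$, contained in the interior of $\Sigma$, on which $\mu=\psi\,dx$, $0<\psi\le C_0$ and $g\ge1/C_0$ for some $C_0=C_0(Z)$. We fix such a $Z$.

\smallskip
{\em Step 1: the approximate derivative.} Almost every $x_0\in Z$ is a Lebesgue point of $g$, a density point of $S$, and a point where $\mu$ has a tangent $(b,\psi(x_0))$. Let $u^r(\zeta)=(u(x_0+r\zeta)-u(x_0))/r$. Its Riesz measure $\mu^r$ satisfies $\mu^r([-R,R])\le CR$ for all $r,R>0$. By (\ref{vertical}), for $0<y\le1$,
\[
\int_{-R}^R|u^r(\xi+iy)-u^r(\xi)|d\xi\le\pi y\,\mu^r([-2R,2R])+4Ry^2\int_{|s|>2R}\frac{d\mu^r(s)}{s^2}\le C_Ry.
\]
Letting $r\to0$ and then $y\to0$ shows that $u^r\to b\xi$ in $L^1_{\rm loc}(\R)$. Since $Q=u$ on $S$, the approximate derivative $Q'(x_0)$ exists and equals $b$.

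\smallskip
{\em Step 2: upper barriers.} Let $S\subset(-A,A)$. For large $k$, let $\lambda_k=\rho_k\,dx$ minimize $I$ on the weakly compact set of measures on $[-A,A]$ with
\[
0\le\rho_k\le kg,\qquad\|\lambda_k\|=1+1/k.
\]
Let $\sigma_j$ approximate $\mu$ as in (P4). For fixed $j$ and large $k$ a multiple of $\sigma_j$ is a competitor, and so $\limsup I(\lambda_k)\le I(\mu)$. By lower semicontinuity and uniqueness, $\lambda_k\to\mu$ weakly.

The potential $U_{\lambda_k}$ is continuous, and moving mass from $\{\rho_k>0\}$ to $\{\rho_k<kg\}$ cannot decrease $I$. Hence there is a constant $c_k$ such that $u_k=U_{\lambda_k}-c_k$ satisfies
\[
u_k\ge Q\ \text{ on }\supp\lambda_k,\qquad u_k\le Q\ \text{ a.e.\ on }\{\rho_k<kg\}\cap[-A,A].
\]
The first inequality and (P2) give $u_k\ge u$ on $\C$. So $u_k=u=Q$ a.e.\ on $Z\cap\{\rho_k<kg\}$, and by (P5) we have $\rho_k\ge\psi$ a.e.\ on this set. If $k\ge C_0^2$, then $\rho_k=kg\ge\psi$ on the rest of $Z$ too. Since $Z$ is compact,
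\[
\limsup_{k\to\infty}\int_Z|\rho_k-\psi|\,dx=\limsup_{k\to\infty}\lambda_k(Z)-\mu(Z)\le0.
\]
Pass to a subsequence along which $\rho_k\to\psi$ a.e.\ on $Z$. For a.e.\ $x_0\in Z$ and all large $k$ we then have $\rho_k(x_0)<kg(x_0)$. Thus $u_k(x_0)=u(x_0)=Q(x_0)$, and by (P5) the tangent of $\lambda_k$ is $(b,\rho_k(x_0))$. These $\lambda_k$ are the required upper barriers.

\smallskip
{\em Step 3: lower barriers.} Let $\nu_k$ be the restriction of $\mu$ to $\{0<\dist(x,Z)<1/k\}$. Then $\|\nu_k\|\to0$, and we choose $N_k\to\infty$ with $N_k\|\nu_k\|\to0$. The potentials of $\nu_k$ and $\mu-\nu_k$ are upper semicontinuous with continuous sum, so both are continuous. For large $k$ let $\sigma_k$ be the minimizer in (P1) for the field $Q-N_kU_{\nu_k}$ and the mass $1-1/k-N_k\|\nu_k\|$. This time put
\[
\lambda_k=\sigma_k+N_k\nu_k,\qquad\|\lambda_k\|=1-1/k.
\]
For a suitable $c_k$, the function $u_k=U_{\lambda_k}-c_k$ satisfies $u_k\le Q$ on $\Sigma$, with equality on $\supp\sigma_k$. In particular $u_k\le u$ on $S$, hence on $\C$ by (P2). On $\supp\sigma_k$ we get $Q=u_k\le u\le Q$, so (P3) gives $\sigma_k\le\mu$. Since $\|\sigma_k\|\to1$, the density $\rho_k$ of the absolutely continuous part of $\sigma_k$ tends to $\psi$ in $L^1$, and a.e.\ along a subsequence.

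For a.e.\ $x_0\in Z$ and all large $k$ in the subsequence, it follows that $x_0\in\supp\sigma_k$, so $u_k(x_0)=u(x_0)=Q(x_0)$. As $\nu_k(Z)=0$, the tangent of $\lambda_k$ is $(b,\rho_k(x_0))$, again by (P5). To check (\ref{peaks}), let $x\in\Sigma$ with $|x-x_0|\le1/(2k)$. We split $\mu$ into $\mu|_Z$, $\nu_k$ and the rest, and obtain from (\ref{vertical})
\[
u_k(x+iy)-Q(x)\le u(x+iy)-u(x)\le\pi C_0y+\int\ell\Bigl(\frac{x-s}y\Bigr)d\nu_k(s)+2k^2y^2.
\]
Since $\nu_k\le\lambda_k/N_k$, the integral is at most $(u_k(x+iy)-u_k(x))/N_k$. This gives (\ref{peaks}) once $N_k\ge1/\eps$.
\end{proof}

\begin{theorem}\label{thm:adm-point}
Under the hypotheses of Theorem {\rm\ref{thm:point}}, the point $x_0$ is admissible.
\end{theorem}

\begin{proof}
We may take $x_0=0$ and $Q(0)=0$. Let $b=Q'(0)$.

\smallskip
{\em Case (a).} Choose $r$ such that $g$ and the density of $\mu$ lie between positive constants on $[-2r,2r]$. There $u=Q$, and (\ref{vertical}) shows that $\mu$ has tangent $(b,\psi(0))$. Let $\sigma$ be the semicircle law on $[-r,r]$. It has tangent $(0,2/(\pi r))$ at $0$, and
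\[
U_\sigma(x)-U_\sigma(0)\ge\min(1,x^2/r^2),\qquad x\in\R.
\]
For small $t>0$, the measure $\lambda^-=\mu-t\sigma$ is therefore a lower barrier. Here (\ref{peaks}) holds because $u^-\le Q$ and the density of $\lambda^-$ is bounded near $0$.

Next let $\mu'$ be the part of $\mu$ outside $[-2r,2r]$, and let $\mu_j'$ approximate it as in (P4). For large $j$ the function $e_j=U_{\mu'_j}-U_{\mu'}$ is harmonic in $|z|<r$, and it tends to $0$ locally uniformly on $\C$. Lebesgue measure on $[r,2r]$ and on $[-2r,-r]$ have potentials with derivatives $-\log2$ and $\log2$ at $0$. Adding to $\mu_j'$ a nonnegative $o(1)$ multiple of one of them, we can arrange that $\nabla e_j(0)=0$. Then $e_j(x)-e_j(0)=o(1)x^2$ uniformly on bounded subsets of $\R$. Put $\lambda^+=\mu-\mu'+\mu_j'+t\sigma$. We have
\[
u^+-Q=(u-Q)+(e_j-e_j(0))+t(U_\sigma-U_\sigma(0)).
\]
The first term vanishes on $[-2r,2r]$ and is uniformly $o(1)$ on $\supp\lambda^+$. So for fixed $t$ and large $j$ the sum is nonnegative on $\supp\lambda^+$. Moreover $\|\lambda^+\|>1$, $\lambda^+\le Cg\,dx$, and the tangent is $(b,\psi(0)+2t/(\pi r))$. For small $t$ this is an upper barrier.

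\smallskip
{\em Case (b).} Let $\Omega(r)=\max_{|x|\le r}|Q(x)-bx|=o(r)$. We first show that $\mu$ has a tangent. Since $0\in S$ we have $u(0)=0$. Put $f(x)=u(x)-bx/(1+x^2)$. Poisson's formula gives
\begin{equation}\label{poisson}
u(z)=b\,\Re\frac1{z+i}+\frac y\pi\int\frac{f(s)}{|s-z|^2}ds,\qquad y>0.
\end{equation}
Near $0$ we have $f(s)\le\Omega(|s|)+|bs^3|$, so the positive part of $f(s)/s^2$ is integrable. Since $u(iy)\ge0$, monotone convergence in (\ref{poisson}) shows that the negative part is integrable as well. By dominated convergence, $\mu$ has tangent $(b,\pi^{-2}\int f(s)s^{-2}ds)$. In particular $\psi(0)<\infty$, and after a dilation we may assume $\psi(0)=1$.

By (\ref{derivative}), $S$ meets both $[r,2r]$ and $[-2r,-r]$ for small $r$. As $u=Q$ on $S$ and $u$ is concave on each gap of $S$, we get $u(x)-bx\ge-\Omega(2r)$ on $[-r,r]$. Combining this with (\ref{tangent}) and the monotonicity in $|y|$, we obtain
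\begin{equation}\label{flat}
\max_{|z|\le r}\bigl|u(z)-bx-\pi|y|\bigr|=o(r).
\end{equation}

We now enclose $Q$ between two fields covered by case (a). Define
\[
G(z)=8\int_0^{2r}\Bigl(s+\Im\frac{s^2}{z+is}\Bigr)\frac{\Omega(s)}{s^2}ds\quad(y\ge0),\qquad G(\bar z)=G(z).
\]
This function is harmonic off $\R$ and $C^1$ on the closed upper half-plane. Also $G(0)=0$, and $|\nabla G|\le8\int_0^{2r}\Omega(s)s^{-2}ds=o(1)$ as $r\to0$. For real $z=x$ the bracket equals $sx^2/(x^2+s^2)$. So $G$ is even on $\R$, and integration over $|x|\le s\le2|x|$ gives $G(x)\ge\frac85\log2\cdot\Omega(|x|)\ge\Omega(|x|)$ for $|x|\le r$.

Fix a sign and put $v=bx+\pi|y|\pm G$. Its Riesz measure is $\varphi\,dx$, with $\varphi$ continuous and uniformly $1+o(1)$. Let $\tilde Q$ be the continuous function that equals $v$ on $[-r,r]$ and differs from $Q$ by a constant on each remaining half-line. Then
\[
\pm(\tilde Q-Q)\ge0,\qquad\sup|\tilde Q-Q|=o(r),\qquad\tilde Q(0)=0,\qquad\tilde Q'(0)=b.
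\]
Let $\tilde\mu$ and $\tilde u$ correspond to $\tilde Q$. By (P2), $|\tilde u-u|\le\sup|\tilde Q-Q|$. With (\ref{flat}) this gives $\tilde u-v=o(r)$ on the disk $|z|\le r$.

For real $a$ with $|a|\le r/2$, let $\chi(z)=|y|+\Re(z-a)^2/(2r)$. On the disk $\chi\ge|z-a|^2/(2r)$, and the Riesz measure of $\chi$ is $dx/\pi$. For small $r$ we have $\varphi>1/\pi$, so $\tilde u-v+\chi$ is superharmonic off $\supp\tilde\mu$. It is nonnegative on $\supp\tilde\mu\cap[-r,r]$, where $\tilde u=v$, and on the circle $|z|=r$, where $\chi\ge r/8$. The minimum principle yields $\tilde u(a)\ge v(a)=\tilde Q(a)\ge\tilde u(a)$.

Thus $\tilde u-v$ vanishes on $[-r/2,r/2]$. By odd reflection it extends harmonically from the upper half-disk to $|z|<r/2$, and the extension has gradient $o(1)$ on $|z|\le r/4$. Hence near $0$ the measure $\tilde\mu$ has a continuous density $1+o(1)$, and case (a) applies to $\tilde Q$. For small $r$, upper barriers for $\tilde Q\ge Q$ and lower barriers for $\tilde Q\le Q$ give the required barriers for $Q$.
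\end{proof}

\section{Behavior of weighted polynomials near the origin}\label{sec:poly}

Fix an admissible point, and fix $\alpha$ and $m$. After an affine change of variable and multiplication of $w_n$ by constants, we may assume that
\begin{equation}\label{normal}
x_0=0,\qquad\psi(0)=1,\qquad g(0)=1,\qquad Q(0)=0.
\end{equation}
Then $\beta=b$. Put
\[
q_n(\xi)=nQ(\xi/n),\qquad\omega_n(\xi)=|\xi|^{2\alpha}g(\xi/n)e^{-2q_n(\xi)},\qquad\omega(\xi)=|\xi|^{2\alpha}e^{-2b\xi}.
\]
By admissibility, $\omega_n\to\omega$ locally in measure. Let $\mathcal H$ be the space of entire functions $F$ of exponential type at most $\pi$ that grow at most polynomially on $\R$ and satisfy $F|\xi|^\alpha\in L^2(\R)$. We will compare the following subspaces of $L^2(\R)$:
\[
X_n=\{P\sqrt{\omega_n}:\deg P<n+m\},\qquad X=\{F|\xi|^\alpha:F\in\mathcal H\}.
\]
Constants may depend on the barriers and on auxiliary parameters, but never on $n$ or on the shift $\theta$ below.

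Let $\lambda$ be a barrier with tangent $(b,\rho)$. Put $\lambda_n(B)=n\lambda(B/n)$ and $u_n(\zeta)=n(U_\lambda(\zeta/n)-U_\lambda(0))$. Let $\Lambda_n(\xi)=\int_0^\xi d\lambda_n$, which is continuous and nondecreasing. For $\theta\in[0,1)$ define the {\em nodes}
\[
t_j=\min\{\xi:\Lambda_n(\xi)=j+\theta\},
\]
for all integers $j$ such that $j+\theta$ is interior to the range of $\Lambda_n$. The nodes lie in $\supp\lambda_n$, and their number differs from $n\|\lambda\|$ by at most one. They cut $\R$ into {\em cells}, each of $\lambda_n$-mass in $(0,1]$. For measurable $f\ge0$,
\begin{equation}\label{average}
\int_0^1\sum_jf(t_j)\,d\theta=\int f\,d\lambda_n.
\end{equation}
Let $T=T_{n,\theta}$ be the real polynomial whose zeros are the nodes, all simple, normalized by $|T(i)|=e^{u_n(i)}$ and $T>0$ on $(t_0,t_1)$. Write $\zeta^*=\Re\zeta+i\max(1,|\Im\zeta|)$. The modulus of a polynomial with real zeros does not decrease when $\zeta$ is replaced by $\zeta^*$.

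\begin{lemma}\label{lem:T}
For $|\Im\zeta|\ge1$,
\begin{equation}\label{Tbound}
\bigl|\log|T(\zeta)|-u_n(\zeta)\bigr|\le4\log(2+|\zeta|).
\end{equation}
For fixed $\theta$, $T_{n,\theta}(\zeta)\to c_\theta e^{b\zeta}\sin\pi(\rho\zeta-\theta)$ locally uniformly, with $c_\theta>0$.
\end{lemma}

\begin{proof}
Let $N$ be the counting function of the nodes, with the additive constant chosen so that $0\le\Lambda_n-N\le1$. Let $f(s)=\log|(\zeta-s)/(i-s)|$. Then
\[
\log|T(\zeta)|-u_n(\zeta)=\int f\,d(N-\Lambda_n)=\int(\Lambda_n-N)f'\,ds.
\]
The function $f$ vanishes at $\pm\infty$, satisfies $|f|\le\log(2+|\zeta|)$, and has at most two critical points unless it is zero. Its total variation is thus at most $4\log(2+|\zeta|)$, which proves (\ref{Tbound}).

By (\ref{Tbound}) at $\zeta^*$ and (\ref{tangent}), the functions $e^{-b\zeta}T_{n,\theta}$ form a normal family. Any limit has modulus $e^{\pi\rho}$ at $i$ and is bounded by $C(3+|\zeta|)^4e^{\pi\rho|\Im\zeta|}$. By (\ref{derivative}), $t_j\to(j+\theta)/\rho$ for each $j$, so by Hurwitz's theorem the limit has exactly these zeros, all simple. Its quotient by $\sin\pi(\rho\zeta-\theta)$ is entire, zero-free and polynomially bounded, hence constant. The normalization determines the constant.
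\end{proof}

To absorb the error in (\ref{Tbound}) we use Chebyshev polynomials. Given $A\ge1$ and $\tau>0$, choose odd integers $d_n\sim\tau An$, and let $B_n(\zeta)=\sin(d_n\arcsin(\zeta/(An)))$. This is a polynomial of degree $d_n$. It converges to $\sin\tau\zeta$ locally uniformly, and for real $\xi$,
\begin{equation}\label{cheb}
|B_n(\xi)|\le\min(1,C|\xi|)\quad(|\xi|\le An),\qquad|B_n(\xi)|\le\Bigl(\frac{2|\xi|}{An}\Bigr)^{d_n}\quad(|\xi|\ge An).
\end{equation}
From now on $L$ denotes an integer with $L\ge|\alpha|+5$.

First, the upper barriers show that every limit of weighted polynomials belongs to $X$.

\begin{theorem}\label{thm:compact}
Let $\deg P_n<n+m$, and let $\int|P_n|^2\omega_n$ be bounded, for $n$ in an infinite set. Then there is an $F\in\mathcal H$ such that, along a subsequence, $P_n\to e^{b\zeta}F$ locally uniformly and $P_n\sqrt{\omega_n}\to F|\xi|^\alpha$ weakly in $L^2(\R)$.
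\end{theorem}

\begin{proof}
Take $\lambda=\lambda^+$, supported in $[-A,A]$. Its density is bounded by some $C_1$, so $|t_j-t_l|\ge|j-l|/C_1$. Hence
\[
\frac{|T(t_j+i)|}{|T'(t_j)|}=\prod_{l\ne j}\bigl(1+(t_j-t_l)^{-2}\bigr)^{1/2}\le\prod_{l\ge1}(1+C_1^2/l^2).
\]
Since $u_n(t_j+i)\ge u_n(t_j)\ge q_n(t_j)$, (\ref{Tbound}) gives
\[
|T'(t_j)|\ge c(3+|t_j|)^{-4}e^{q_n(t_j)}.
\]
Also $|T(\zeta)/(\zeta-t_j)|\le|T(\zeta^*)|\le(3+|\zeta|)^4e^{u_n(\zeta^*)}$ for all $\zeta\in\C$.

Let $R_n=\zeta^{-L}B_n^{2L}$. Because $\|\lambda\|>1$, we can fix $\tau$ so small that $\deg(P_nR_n)<\deg T$ for all $\theta$ and all large $n$. Lagrange interpolation at the nodes yields
\[
|P_nR_n(\zeta)|\le C(3+|\zeta|)^4e^{u_n(\zeta^*)}\sum_j|P_nR_n(t_j)|(3+|t_j|)^4e^{-q_n(t_j)}.
\]
We integrate over $\theta$. By (\ref{average}), the bound $d\lambda_n\le Cg(\xi/n)d\xi$, and the Cauchy--Schwarz inequality, the integral of the sum is at most
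\[
C\Bigl(\int|P_n|^2\omega_n\Bigr)^{1/2}\Bigl(\int_{-An}^{An}|R_n|^2(3+|\xi|)^8|\xi|^{-2\alpha}d\xi\Bigr)^{1/2}.
\]
This is bounded, since $|R_n|\le C\min(|\xi|^L,|\xi|^{-L})$ on $[-An,An]$. Therefore
\begin{equation}\label{PR}
|P_nR_n(\zeta)|\le C(3+|\zeta|)^4e^{u_n(\zeta^*)},\qquad\zeta\in\C.
\end{equation}

Now $R_n\to\zeta^{-L}\sin^{2L}\tau\zeta$. By the maximum principle on circles avoiding the zeros of this function, the $P_n$ are locally uniformly bounded. Let $e^{b\zeta}F$ be a subsequential limit. Passing to the limit in (\ref{PR}) gives
\[
|F(\zeta)|\le C(3+|\zeta|)^{L+4}e^{\pi\rho^+|\Im\zeta|},
\]
first outside small disks of fixed radius around the zeros of $\sin\tau\zeta$, and then everywhere by the maximum principle. This applies to the same $F$ for every upper barrier, so $F$ has type at most $\pi$. Finally, $P_n\sqrt{\omega_n}$ is bounded in $L^2$ and tends to $F|\xi|^\alpha$ locally in measure. So the limit lies in $L^2$ and the convergence holds weakly.
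\end{proof}

For the converse we use lower barriers. The next lemma controls the peaks of $e^{-q_n}$. We take $\eps$ so small that $p=1/(2\eps)$ satisfies $p>2$ and $|\xi|^{2\alpha}\in L^{p/(p-2)}_{\rm loc}$.

\begin{lemma}\label{lem:peaks}
Let $\lambda=\lambda^-$. There are functions $\Phi=\Phi_{n,\theta}\ge0$ such that $\int_a^{a+1}\Phi^p\le12$ for all $a\in\R$, and
\begin{equation}\label{Phi}
|T(\xi)|e^{-q_n(\xi)}\le C(3+|\xi|)^4\Phi(\xi),\qquad-\delta n\le\xi\le\delta n.
\end{equation}
Moreover, $\omega_n\to\omega$ in $L^1_{\rm loc}(\R)$.
\end{lemma}

\begin{proof}
Let $\xi$ be interior to a cell $J$, and put
\[
D(\xi)=\log\frac{|T(\xi+i)|}{|T(\xi)|}=\sum_j\ell(\xi-t_j).
\]
Then $D(\xi)\ge\ell(|J|)$, where $\ell(\infty)=0$. On any other cell, $\ell(\xi-s)$ is largest at the endpoint nearest to $\xi$, and different cells give different nodes. As the cells have mass at most one,
\[
u_n(\xi+i)-u_n(\xi)\le D(\xi)+\int_J\ell(\xi-s)d\lambda_n(s).
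\]
Combining this with (\ref{Tbound}), and with (\ref{peaks}) for $y=1/n$, we get for $|\xi|\le\delta n$
\[
\log|T(\xi)|-q_n(\xi)\le C+4\log(3+|\xi|)-(1-\eps)D(\xi)+\eps\int_J\ell(\xi-s)d\lambda_n(s).
\]
Since $1-\eps\ge\eps$, (\ref{Phi}) holds with
\[
\Phi(\xi)=\exp\Bigl(\eps\int_J\ell(\xi-s)d\lambda_n(s)-\eps\,\ell(|J|)\Bigr).
\]
Let $\bar\lambda$ be $\lambda_n|_J$ normalized to mass one. As $p\eps=\frac12$ and $e^{\ell(t)/2}\le1+|t|^{-1/2}$, Jensen's inequality gives
\[
\Phi(\xi)^p\le\min(1,|J|)^{1/2}\int(1+|\xi-s|^{-1/2})d\bar\lambda(s).
\]
So the integral of $\Phi^p$ over $J\cap[a,a+1]$ is at most $4\min(1,|J|)$. At most two cells overlap $(a,a+1)$ without being contained in $[a,a+1]$, so the sum over all cells is at most $12$.

By Lemma \ref{lem:T}, $|T_{n,0}|+|T_{n,1/2}|$ is bounded away from zero on each compact interval for large $n$. Thus (\ref{Phi}) shows that $e^{-q_n}$ is bounded in $L^p_{\rm loc}$. By H\"older's inequality the $\omega_n$ are locally uniformly integrable, so their convergence in measure implies convergence in $L^1_{\rm loc}$.
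\end{proof}

\begin{theorem}\label{thm:approx}
For every $F\in\mathcal H$ there are polynomials $P_n$ with $\deg P_n<n+m$ such that $P_n\sqrt{\omega_n}\to F|\xi|^\alpha$ in the norm of $L^2(\R)$, and $P_n\to e^{b\zeta}F$ locally uniformly.
\end{theorem}

\begin{proof}
The second limit follows from the first by Theorem \ref{thm:compact}. Let $Y$ be the closed subspace of all $f\in L^2(\R)$ with $\dist(f,X_n)\to0$. We have to show that $X\subset Y$.

Take $\lambda=\lambda^-$ as in Lemma \ref{lem:peaks}, and $\theta=0$. By (\ref{A1}) we can choose $A>\max(1,\delta)$ such that
\begin{equation}\label{far}
Q(x)\ge u^-(x+i)+2\log(2|x|),\qquad|x|\ge A.
\end{equation}
Let $\tau$ satisfy $\|\lambda\|+(L+2)\tau A<1$, and put $E_\tau(\zeta)=(\sin(\tau\zeta)/(\tau\zeta))^L$. For fixed $j\in\mathbb Z$ consider
\[
P_n(\zeta)=\frac{T_{n,0}(\zeta)}{c_0(\zeta-t_j)}\Bigl(\frac{B_n(\zeta)}{\tau\zeta}\Bigr)^L\Bigl(1-\frac{\zeta^2}{A^2n^2}\Bigr)^{d_n}.
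\]
For large $n$ its degree is less than $n+m$. It converges locally uniformly to $e^{b\zeta}F_j$, where
\[
F_j(\zeta)=\frac{\sin\pi\rho\zeta}{\zeta-j/\rho}E_\tau(\zeta).
\]
By Lemma \ref{lem:peaks}, $P_n\sqrt{\omega_n}\to F_j|\xi|^\alpha$ in $L^2_{\rm loc}$. We estimate the tails in three ranges. Let $R$ be large, and note that only points with $x=\xi/n\in\Sigma$ contribute.
\begin{enumerate}
\item[(i)] For $R\le|\xi|\le\delta n$, (\ref{cheb}) and (\ref{Phi}) give $|P_n|^2\omega_n\le C\xi^{-2}\Phi^2$. The integral is $O(1/R)$, uniformly in $n$.
\item[(ii)] For $\delta n\le|\xi|\le An$, we have $u_n(\xi+i)-q_n(\xi)\le n(u^-(x+i/n)-u^-(x))=o(n)$ uniformly, since $u^-$ is continuous. So $|P_n|^2\omega_n\le e^{o(n)}(1-\delta^2/A^2)^{2d_n}$, and the integral tends to $0$.
\item[(iii)] For $|\xi|\ge An$, the product of the last two factors of $P_n$ is $O((2|x|)^n)$. By (\ref{Tbound}) and (\ref{far}), $|P_n|^2\omega_n\le C(n|x|)^C(2|x|)^{-2n}$, and the integral tends to $0$.
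\end{enumerate}
Hence $F_j|\xi|^\alpha\in Y$ for all $j$, all $L\ge|\alpha|+5$, and all sufficiently small $\tau$.

Now let $F\in\mathcal H$ and $0<a<1$. Choose the barrier with $\rho>a$. For large $L$ and small $\tau$, the function $F(a\zeta)E_\tau(\zeta)$ has type less than $\pi\rho$ and is square integrable on $\R$. By the sampling theorem it is a uniform limit on $\R$ of linear combinations of the functions $\sin(\pi\rho\xi)/(\xi-j/\rho)$. Multiplying by $E_\tau|\xi|^\alpha\in L^2$, we find that $F(a\xi)E_\tau(\xi)^2|\xi|^\alpha\in Y$. Let $\tau\to0$, using dominated convergence, and then $a\to1$, using the continuity of dilations in $L^2$. This gives $F|\xi|^\alpha\in Y$.
\end{proof}

\section{Proof of Theorems \ref{thm:ae}--\ref{thm:rate}}\label{sec:proof}

We keep the normalization (\ref{normal}). Let $K_n(\zeta,\eta)=\sum_{j<n+m}p_j(\zeta)p_j(\eta)$, where the $p_j$ are the orthonormal polynomials for $\omega_n$. Let $\Pi_n$ be the orthogonal projection of $L^2(\R)$ onto $X_n$. We need two lemmas.

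\begin{lemma}\label{lem:proj}
The space $X$ is closed, and $\Pi_n$ converges strongly to the orthogonal projection $\Pi$ onto $X$. For each $\eta\in\C$ there is a unique $\mathcal K(\cdot,\eta)\in\mathcal H$ such that
\begin{equation}\label{repr}
\int F(\xi)\mathcal K(\xi,\eta)|\xi|^{2\alpha}d\xi=F(\eta),\qquad F\in\mathcal H.
\end{equation}
If $\eta_n\to\eta$, then $K_n(\zeta,\eta_n)\to e^{b(\zeta+\eta)}\mathcal K(\zeta,\eta)$ locally uniformly in $\zeta$, and $K_n(\cdot,\eta_n)\sqrt{\omega_n}\to e^{b\eta}\mathcal K(\cdot,\eta)|\xi|^\alpha$ weakly in $L^2$.
\end{lemma}

\begin{proof}
If $f\in\overline X$, then $\Pi_nf\to f$ by Theorem \ref{thm:approx}, and so $f\in X$ by Theorem \ref{thm:compact}. If $f\perp X$, then $\|\Pi_nf\|^2=\langle\Pi_nf,f\rangle\to0$, because all weak limit points of $\Pi_nf$ lie in $X$. This proves the first statement.

The squared norm of $K_n(\cdot,\eta_n)\sqrt{\omega_n}$ is the maximum of $|P(\eta_n)|^2$ over $\deg P<n+m$ and $\int|P|^2\omega_n=1$. It is bounded by Theorem \ref{thm:compact}. By the same theorem, any subsequence has a further subsequence along which both stated limits hold, with some element of $\mathcal H$ in the place of $\mathcal K(\cdot,\eta)$. Given $F\in\mathcal H$, take $P_n$ from Theorem \ref{thm:approx}. Passing to the limit in $\int P_nK_n(\cdot,\eta_n)\omega_n=P_n(\eta_n)$ gives (\ref{repr}). Since $X$ is invariant under complex conjugation, (\ref{repr}) has only one solution in $\mathcal H$. So the whole sequence converges.
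\end{proof}

\begin{lemma}\label{lem:alg}
We have $\kappa_n\widehat W_I=K_n$. Let $\deg P<n+m$, and for nonreal $\zeta$ with $P(\zeta)\ne0$ put
\[
f_{n,\zeta}(\xi)=\frac{P(\xi)\sqrt{\omega_n(\xi)}}{P(\zeta)(\xi-\zeta)}.
\]
Then, whenever the right-hand sides are defined,
\begin{align}
2\pi i(\zeta-\eta)\widehat W_{II}(\zeta,\eta)&=\frac{P(\eta)}{P(\zeta)}+(\zeta-\eta)\int f_{n,\zeta}\,K_n(\cdot,\eta)\sqrt{\omega_n}\,d\xi,\label{II}\\
4\pi^2\kappa_n^{-1}\widehat W_{III}(\zeta,\eta)&=\int(f_{n,\zeta}-\Pi_nf_{n,\zeta})f_{n,\eta}\,d\xi.\label{III}
\end{align}
\end{lemma}

\begin{proof}
Since $w_n(\xi/n)=\kappa_n\omega_n(\xi)$, the first claim is the Christoffel--Darboux formula. Inserting it into the Cauchy transforms gives
\begin{align*}
2\pi i(\zeta-\eta)\widehat W_{II}(\zeta,\eta)&=\int\frac{s-\eta}{s-\zeta}K_n(s,\eta)\omega_n(s)ds,\\
-4\pi^2(\zeta-\eta)\kappa_n^{-1}\widehat W_{III}(\zeta,\eta)&=\iint\frac{(s-t)K_n(s,t)}{(s-\zeta)(t-\eta)}\omega_n(s)\omega_n(t)\,ds\,dt.
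\end{align*}
Write $s-\eta=(s-\zeta)+(\zeta-\eta)$ and $s-t=(s-\zeta)-(t-\eta)+(\zeta-\eta)$, and use $\int K_n(s,t)\omega_n(s)ds=1$. This proves (\ref{II}) and (\ref{III}) for $P=1$; in that case (\ref{II}) is the formula used in \cite{BS}.

For general $P$, the function $f_{n,\zeta}$ changes by $\tilde P\sqrt{\omega_n}\in X_n$, where $\tilde P(\xi)=(P(\xi)/P(\zeta)-1)/(\xi-\zeta)$. The right-hand side of (\ref{II}) changes by $P(\eta)/P(\zeta)-1+(\zeta-\eta)\tilde P(\eta)=0$. The right-hand side of (\ref{III}) is unchanged when elements of $X_n$ are added to $f_{n,\zeta}$ and $f_{n,\eta}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ae} and \ref{thm:point}]
By Theorems \ref{thm:adm-ae} and \ref{thm:adm-point}, it suffices to prove universality at an admissible point, normalized as in (\ref{normal}). The function $E(\zeta)=(\sin(\zeta/L)/\zeta)^L$ belongs to $\mathcal H$ and has only real zeros. Let $P_n$ approximate it as in Theorem \ref{thm:approx}, and take $P=P_n$ in Lemma \ref{lem:alg}. If $\zeta_n\to\zeta\notin\R$, then
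\[
f_{n,\zeta_n}\to e^{-b\zeta}f_\zeta\quad\text{in }L^2(\R),\qquad f_\zeta(\xi)=\frac{E(\xi)|\xi|^\alpha}{E(\zeta)(\xi-\zeta)}.
\]
Let $(\zeta_n,\eta_n)\to(\zeta,\eta)$ in the respective domains of (\ref{L1})--(\ref{L3}). The two lemmas give
\begin{align*}
\kappa_n\widehat W_I(\zeta_n,\eta_n)&\to e^{b(\zeta+\eta)}\mathcal K(\zeta,\eta),\\
(\zeta_n-\eta_n)\widehat W_{II}(\zeta_n,\eta_n)&\to\frac{e^{-b(\zeta-\eta)}}{2\pi i}\Bigl(\frac{E(\eta)}{E(\zeta)}+(\zeta-\eta)\int f_\zeta\,\mathcal K(\cdot,\eta)|\xi|^\alpha d\xi\Bigr),\\
\kappa_n^{-1}\widehat W_{III}(\zeta_n,\eta_n)&\to\frac{e^{-b(\zeta+\eta)}}{4\pi^2}\int(f_\zeta-\Pi f_\zeta)f_\eta\,d\xi.
\end{align*}
As the sequences are arbitrary, the convergence is locally uniform. Apart from the exponential factors, the limits do not depend on $V$, $g$ or $m$. They can therefore be evaluated for $g=1$ and $V(x)=\pi^2x^2/2$. In that case $\psi(0)=1$, $b=0$, and the origin is admissible by Theorem \ref{thm:adm-point}. By the theorems of \cite{V} quoted in the introduction, the limits are $\mathbb J_{\alpha,I}$, $(\zeta-\eta)\mathbb J_{\alpha,II}$ and $\mathbb J_{\alpha,III}$. This proves (\ref{L1})--(\ref{L3}).

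The correlation function in Remark \ref{rem:corr} equals $\det(K_n(\xi_i,\xi_j))\prod_i\omega_n(\xi_i)$ with $m=0$. Its convergence follows from (\ref{L1}) and Lemma \ref{lem:peaks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Consider potentials of the form
\begin{equation}\label{bumps}
V(x)=x^2+\sum_{k\ge1}\frac{a_k}{n_k}\phi_k(n_kx),\qquad0\le a_k\le2^{-k},
\end{equation}
where the $n_k$ are positive integers and each $\phi_k$ is smooth and supported in $[1,2]$, with $0\le\phi_k\le1$ and $|\phi_k'|\le1$. Such a $V$ is $C^1$, with $V(0)=V'(0)=0$. The integral in Theorem \ref{thm:point}(b) is at most $1+\sum a_k$. Since $V\ge x^2$ with equality at $0$, (P2) shows that $u$ dominates the corresponding function for $x^2$, with equality at $0$. So $u(iy)-u(0)\ge cy$ for small $y>0$, and (\ref{vertical}) forces $\psi(0)>0$. Thus Theorem \ref{thm:point}(b) applies.

We no longer normalize $\psi_0=\psi(0)$. Let $K_n$ be the kernel for $\omega_n=|\xi|^{2\alpha}e^{-nV(\xi/n)}$, so that $K_n(\zeta,\eta)=\psi_0^{1+2\alpha}\kappa_n\widehat W_I(\psi_0\zeta,\psi_0\eta)$. Put
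\[
\Delta_n(V)=K_n(1,1)-K_n(-1,-1).
\]
As $\mathcal K(\zeta,\zeta)$ is even, $\Delta_n(V)\to0$. An error $O(\eps_n)$ in (\ref{L1}) would imply $\Delta_n(V)=O(\eps_n)$.

Let $\phi$ be a bump as above. Adding $\frac an\phi(nx)$ to $V$ multiplies $\omega_n$ by $e^{-a\phi}$. Expanding the inverse of the Gram matrix of the $p_j$ in a Neumann series gives, uniformly for large $n$,
\[
\Delta_n\Bigl(V+\frac an\phi(n\,\cdot)\Bigr)=\Delta_n(V)+a\int\phi(\xi)\bigl(K_n(\xi,1)^2-K_n(\xi,-1)^2\bigr)\omega_n(\xi)d\xi+O(a^2).
\]
We can choose $\phi$ so that the integral has a nonzero limit. Otherwise analyticity would give $\mathcal K(\cdot,\psi_0)=\pm\mathcal K(\cdot,-\psi_0)$, and (\ref{repr}) would give $F(\psi_0)=\pm F(-\psi_0)$ for all $F\in\mathcal H$, which is false. With this $\phi$ and any small fixed $a>0$, the left-hand side stays away from zero as $n\to\infty$.

We now choose the terms of (\ref{bumps}) successively, so that the partial sums $V_k$ satisfy $|\Delta_{n_j}(V_k)|>j\eps_{n_j}$ for all $j\le k$. Given $V_{k-1}$, choose $\phi_k$ as above. Next take $a_k>0$ small enough for the last paragraph to apply and for the earlier inequalities to persist whatever $n_k$ is. This is possible since each $\Delta_{n_j}$ is continuous under uniform convergence of $V$. Finally take $n_k>n_{k-1}$ so large that the new inequality holds. The limit potential satisfies $|\Delta_{n_j}(V)|\ge j\eps_{n_j}$ for every $j$.
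\end{proof}

\end{document}
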